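\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dbD{\mathbb{D}}\def\dbE{\mathbb{E}}\def\dbH{\mathbb{H}}
\def\dbL{\mathbb{L}}\def\dbR{\mathbb{R}}
\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}\def\cW{\mathcal{W}}
\def\bS{\mathbf{S}}\def\bQ{\mathbf{Q}}\def\oQ{\overline{\mathbf{Q}}}
\def\e{\varepsilon}\def\f{\varphi}\def\si{\sigma}\def\pa{\partial}
\def\la{\langle}\def\ra{\rangle}

\title{\bf A sharp comparison principle for obstacle problems\\ on Wasserstein space}
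\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Talbi, Touzi and Zhang proved a comparison principle for the obstacle equation of mean field optimal stopping, assuming a smooth volatility and data regular under the $1$-Wasserstein distance. We prove it for all continuous coefficients of linear growth for which the stopped state equation has pathwise uniqueness, and in particular for all $2$-Wasserstein Lipschitz coefficients. It holds for semicontinuous solutions of arbitrary growth, both in their sense and in the sense of Crandall and Lions. We show that the two notions are equivalent, and stable under perturbation of the drift and the volatility. When the unstopped dynamics are well posed, we give a necessary and sufficient condition for comparison.
\end{abstract}

\noindent{\bf MSC2020.} 60G40, 49L25, 49N80, 35Q84, 60H30.

\medskip
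\noindent{\bf Keywords.} Mean field optimal stopping, viscosity solutions, comparison principle, extremal shift.

\section{Introduction}

In mean field optimal stopping, a planner freezes the particles of a McKean--Vlasov diffusion so as to maximize a functional of their law. Talbi, Touzi \& Zhang \cite{TTZ1} derived the dynamic programming equation of this problem, which is an obstacle equation on the Wasserstein space, and built a viscosity theory for it in \cite{TTZ2}. Their standing assumption is that the drift $b$ and the volatility $\si$ are Lipschitz, with the distance $\cW_2$ in the measure variable. Their comparison principle \cite[Theorem 3.13]{TTZ2} asks for much more: $\si$ has bounded Lipschitz derivatives up to order two, $b$ is Lipschitz under $\cW_1$, all the data extend continuously to $\cP_1$, and the running reward is uniformly continuous. These restrictions are inherited by the convergence theorem of \cite{TTZ3}, and they exclude the mean variance criterion.

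There is a second limitation. Following Wu \& Zhang \cite{WZ}, the test functions of \cite{TTZ2} touch the solution on the set of laws which the dynamics can reach. This set depends on $b$ and $\si$, and stability under perturbation of these coefficients was left open \cite[Remark 3.12]{TTZ2}. The aim of this paper is to remove both limitations.

Comparison on the Wasserstein space has been studied mostly for control problems without stopping. Cosso, Gozzi, Kharroubi, Pham \& Rosestolato \cite{CGKPR} and Cheung, Tai \& Qiu \cite{CTQ} use finite particle approximations. Burzoni, Ignazio, Reppen \& Soner \cite{BIRS} and Bayraktar, Ekren, He \& Zhang \cite{BEHZ1,BEHZ2} double the variables with a smooth distance. Zhou, Touzi \& Zhang \cite{ZTZ} lift the equation to a space of processes, and Bertucci \& Lions \cite{BL} treat unbounded solutions by perturbed optimization. The closest work with stopping is that of Cardaliaguet, Jackson \& Souganidis \cite{CJS}. With test functions independent of the dynamics, they prove comparison for a quasi-variational inequality, and uniqueness among functions Lipschitz in the measure. Their particles live on the torus and have a constant nondegenerate volatility. Their drift is controlled and ours is not, so neither result contains the other.

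We assume only that $b$ and $\si$ are continuous with linear growth. The volatility may degenerate and may depend on the measure. Our main result, Theorem \ref{thm-comparison}, gives comparison under two conditions on the state equation: (U) the unstopped flow of laws is unique, and (B) every flow is a limit of flows with finitely many stopping dates. Both follow from pathwise uniqueness, so comparison holds under the standing assumption of \cite{TTZ2} alone. No growth condition is imposed on the solutions. They may be understood as in \cite{TTZ2}, with a necessary adjustment of the semicontinuity explained in Remark \ref{rem-sc}, or in the usual Crandall--Lions sense. We prove that these two notions agree, and we settle the stability question.

The result is sharp in the following sense. Under (U), comparison holds for all continuous rewards if and only if (B) holds, and (B) can fail. If $b$ and $\si$ do not depend on the measure, comparison is equivalent to (U). We do not claim that (U) is necessary in the presence of interaction.

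The proof neither mollifies the data nor doubles the variables. We embed the state space in a Hilbert space through countably many linear functionals, as is done for the distance in \cite{BIRS}. Diffusing and stopping then become two families of continuous vector fields. The extremal shift method of Krasovskii \& Subbotin \cite{KS}, in its proximal form \cite{CLSW}, turns a viscosity inequality into a curve along which the dynamic programming inequality holds. Trevisan's superposition principle \cite{Tre} identifies this curve as the flow of a stopped diffusion. In finite dimension, the link between viscosity inequalities and optimality principles is classical, see Lions \& Souganidis \cite{LS}; see also \cite{BDF} for viability theorems for continuity inclusions. To obtain compactness in the Crandall--Lions case, we use a containment function in the spirit of \cite{FK,BIRS}, which we tailor to the initial law and approximate by admissible test functions.

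Section \ref{sect-obstacle} describes the stopping problem and its equation. Section \ref{sect-viscosity} contains the main results, and \S\ref{sect-examples} gives applications and a counterexample. The technical lemmas are proved in the appendix.

\medskip
\noindent{\bf Notations.} Let $\bS:=\dbR^d\times\{0,1\}$. The space $\cP_2(\bS)$ always carries the distance $\cW_2$. A subset is relatively compact if and only if $|x|^2$ is uniformly integrable under its elements. We write $\la m,\psi\ra:=\int\psi\,dm$ and $\|m\|^2:=\la m,|x|^2\ra$, viewing functions of $x$ as functions on $\bS$. We set $\bQ_t:=[t,T)\times\cP_2(\bS)$ and $\oQ_t:=[t,T]\times\cP_2(\bS)$. USC and LSC stand for upper and lower semicontinuous. The constant $C$ may change from line to line.

\section{The obstacle problem on Wasserstein space}\label{sect-obstacle}

\subsection{Formulation}

Fix $T<\infty$ and $(b,\si):[0,T]\times\dbR^d\times\cP_2(\bS)\to\dbR^d\times\dbR^{d\times d}$, with $\si$ symmetric and nonnegative. The following is assumed throughout.

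\begin{assum}\label{assum}
{\rm (i)} $b$ and $\si$ are continuous, and $(|b|+|\si|)(t,x,m)\le L(1+|x|+\|m\|)$.

\noindent{\rm (ii)} $F:\oQ_0\to\dbR$ is continuous, and $g:\cP_2(\bS)\to\dbR$ depends only on the $x$-marginal.
\end{assum}

This is implied by \cite[Assumption 2.1]{TTZ2}, where $F(t,m)=\int f(t,x,m)m(dx,1)$.

A \emph{solution from} $(t,m)\in\oQ_0$ consists of a filtered probability space, a Brownian motion $W$, a continuous adapted process $X$ with $\dbE[\sup_s|X_s|^2]<\infty$, and a stopping time $\tau$ with values in $\{-1\}\cup[t,T]\cup\{T+1\}$, subject to the following. Put $I_s:=\mathbf 1_{\{s<\tau\}}$, $I_{t-}:=\mathbf 1_{\{\tau\ge t\}}$ and $Y:=(X,I)$. Then $Y_{t-}:=(X_t,I_{t-})$ is $\cF_t$-measurable with law $m$, and
\begin{equation}\label{SDE}
X_s=X_t+\int_t^s b(r,X_r,\mu_r)I_r\,dr+\int_t^s\si(r,X_r,\mu_r)I_r\,dW_r,\qquad \mu_r:=\mathrm{Law}(Y_r).
\end{equation}
The c\`adl\`ag path $\mu=(\mu_s)_{s\in[t,T]}$ is called a \emph{flow}, and we set $\mu_{t-}:=m$. It is \emph{unstopped} if $\tau\notin[t,T]$ a.s., and \emph{Bermudan} if $\tau$ takes finitely many values. We denote by $\cM(t,m)$, $\cM^0(t,m)$ and $\cM^B(t,m)$ the sets of all flows, unstopped flows and Bermudan flows from $(t,m)$. Define
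\[
J(t,\mu):=\int_t^TF(r,\mu_r)dr+g(\mu_T),\qquad V(t,m):=\sup_{\mu\in\cM(t,m)}J(t,\mu),\qquad V^B(t,m):=\sup_{\mu\in\cM^B(t,m)}J(t,\mu).
\]
In \cite{TTZ2} one imposes $I_T=0$. This does not affect $V$, because $g$ ignores the variable $i$.

We write $m'\preceq m$ if $m'$ and $m$ have the same $x$-marginal and $m'(\cdot,1)\le m(\cdot,1)$. This partial order is closed, and the measures lying below some element of a compact set form a compact set. Moreover,
\begin{equation}\label{lift}
\text{if $m_n\to m$ and $m'\preceq m$, then there exist $m_n'\preceq m_n$ with $m'_n\to m'$.}
\end{equation}
Indeed, realize $m_n,m,m'$ as the laws of $(\xi_n,i_n),(\xi,i),(\xi,i')$, with $(\xi_n,i_n)\to(\xi,i)$ in $L^2$ and $i'\le i$, and let $m_n'$ be the law of $(\xi_n,i_ni')$.

The four lemmas of this section are proved in Appendix \ref{appendix}.

\begin{lem}\label{lem-compact}
{\rm (i)} $\cM^0(t,m)$ is nonempty for every $(t,m)$.

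\noindent{\rm (ii)} Let $(b_n,\si_n)$ satisfy Assumption \ref{assum} {\rm(i)} with the same $L$ and converge to $(b,\si)$ uniformly on compact sets. Let $(t_n,m_n)\to(t,m)$, and let $\mu^n$ be a flow from $(t_n,m_n)$ for $(b_n,\si_n)$. Then all the measures $\mu^n_s,\mu^n_{s-}$ lie in one compact set, and there is $\mu\in\cM(t,m)$ such that, along a subsequence:

{\rm (a)} $\mu^n_s\to\mu_s$ for all but countably many $s\in(t,T]$. If the $\mu^n$ are unstopped, then so is $\mu$, and there is no exceptional $s$.

{\rm (b)} If $s_n\to s$ and $\rho_n\preceq\mu^n_{s_n-}$, then every limit point $\rho$ of $(\rho_n)$ satisfies $\rho\preceq\mu_{s-}$.
\end{lem}

The two conditions which govern comparison are the following. They are assumed only where stated.
\begin{itemize}
\item[(U)] For every $(t,m)\in\bQ_0$, the set $\cM^0(t,m)$ has a single element.
\item[(B)] For every $(t,m)\in\bQ_0$ and $\mu\in\cM(t,m)$, there are $\mu^n\in\cM^B(t,m)$ with $\mu^n_s\to\mu_s$ for a.e.\ $s$.
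\end{itemize}
We say that \emph{pathwise uniqueness} holds if any two solutions of \eqref{SDE} on the same filtered space, with the same $(X_t,\tau,W)$, coincide.

\begin{lem}\label{lem-PU}
Pathwise uniqueness implies {\rm(U)} and {\rm(B)}. It holds in particular if $b$ and $\si$ are uniformly Lipschitz in $(x,m)$ under $\cW_2$.
\end{lem}

\subsection{Differential calculus}

For a function $\psi$ on $\bS$, set $D_I\psi(x):=\psi(x,1)-\psi(x,0)$ and
\[
\Lambda\psi(t,m):=\int_{\dbR^d}\Big[b(t,x,m)\cdot\pa_x\psi(x,1)+\frac12\mathrm{tr}\big(\si^2(t,x,m)\pa^2_{xx}\psi(x,1)\big)\Big]m(dx,1).
\]
The next lemma is a version of the linear programming description of optimal stopping; compare \cite[Theorem C.6]{DLT}. We include a proof which covers merely continuous coefficients.

\begin{lem}\label{lem-FP}
A c\`adl\`ag path $\mu:[t,T]\to\cP_2(\bS)$ belongs to $\cM(t,m)$ if and only if there is a finite measure $\nu\ge0$ on $[t,T]\times\dbR^d$ such that, for all $s\in[t,T]$ and $\psi\in C_c^\infty(\bS)$,
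\begin{equation}\label{FP}
\la\mu_s,\psi\ra=\la m,\psi\ra+\int_t^s\Lambda\psi(r,\mu_r)dr-\int_{[t,s]\times\dbR^d}D_I\psi(x)\,\nu(dr,dx).
\end{equation}
In this case $\nu$ is the law of $(\tau,X_\tau)$ restricted to $\{t\le\tau\le T\}$, and \eqref{FP} holds for every continuous $\psi$ of quadratic growth such that $\psi(\cdot,1)$ is $C^2$ with bounded Hessian.
\end{lem}

Two consequences will be used freely. Let $\mu\in\cM(t,m)$ and $s\in[t,T]$. First, the \emph{restriction} of $\mu$ to $[s,T]$ belongs to $\cM(s,\mu_s)$. Second, if $\rho\preceq\mu_{s-}$ and $\mu'\in\cM(s,\rho)$, then the \emph{concatenation}, equal to $\mu$ on $[t,s)$ and to $\mu'$ on $[s,T]$, belongs to $\cM(t,m)$.

We use the test functions of \cite{TTZ2}. A linear derivative of $\f$ is a continuous function $\delta_m\f$, of quadratic growth in $x$ locally uniformly in the other variables, such that
\[
\f(s,m')-\f(s,m)=\int_0^1\big\la m'-m,\ \delta_m\f(s,\lambda m'+(1-\lambda)m,\cdot)\big\ra\,d\lambda.
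\]
The class $C^{1,2}_2(\oQ_t)$ consists of the continuous $\f$ for which $\pa_t\f$, $\delta_m\f$ and the first two $x$-derivatives of $\delta_m\f(s,m,x,1)$ exist and are continuous, the second one being bounded in $x$ locally uniformly in $(s,m)$. For such $\f$, we put
\[
\dbL\f(s,m):=\pa_t\f(s,m)+\Lambda[\delta_m\f(s,m,\cdot)](s,m),\qquad D_I\f(s,m,x):=D_I[\delta_m\f(s,m,\cdot)](x).
\]
Both functions are continuous. We need only the following part of the It\^o formula of \cite{TTZ1}.

\begin{lem}\label{lem-Ito}
Let $\f\in C^{1,2}_2(\oQ_t)$, $\mu\in\cM(t,m)$ and $s\in(t,T]$. Suppose that $D_I\f\ge0$ on $[t,s]\times\mathcal B\times\dbR^d$, where $\mathcal B$ is a ball containing $m$ and $\mu_r$ for $r\in[t,s]$. Then
\[
\f(s,\mu_s)-\f(t,m)\le\int_t^s\dbL\f(r,\mu_r)dr.
\]
If $\mu$ is unstopped, then equality holds, with no condition on $D_I\f$.
\end{lem}

\subsection{The dynamic programming equation}

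Let $C_u(t,m):=\{m'\preceq m:u(t,m')\ge u(t,m)\}$, and let $(\dbD_Iu)_*$ be the LSC envelope of the map $(t,m)\mapsto\inf\{D_Iu(t,m,x):x\in\mathrm{Supp}\,m(\cdot,1)\}$. The obstacle equation of \cite{TTZ2} reads
\begin{equation}\label{obstacle}
\min\Big\{\min_{m'\in C_u(t,m)}\big[-(\dbL u+F)(t,m')\big],\ (\dbD_Iu)_*(t,m)\Big\}=0\quad\text{on }\bQ_0,
\end{equation}
with terminal value $g$. The measures $m$ for which $m(\cdot,1)$ has full support are dense. Hence, for a test function $\f$,
\begin{equation}\label{DI}
(\dbD_I\f)_*(y)>0\iff\inf_{O\times\dbR^d}D_I\f>0\ \text{ for some neighborhood $O$ of $y$}.
\end{equation}

\section{Viscosity solutions}\label{sect-viscosity}

\subsection{Definitions}

For $y=(t,m)\in\oQ_0$ and $\delta>0$, let
\[
\cN_\delta(y):=\big\{(s,\rho):\ t\le s\le(t+\delta)\wedge T,\ \ \rho\preceq\mu_{s-}\text{ for some }\mu\in\cM(t,m)\big\},\qquad\cN(y):=\cN_T(y).
\]
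These sets are compact by Lemma \ref{lem-compact}. By concatenation, $\cN(y')\subset\cN(y)$ for $y'\in\cN(y)$, and $\cN_\delta(y)$ is the neighborhood used in \cite{TTZ2} when $t+\delta<T$. A function is \emph{relatively} USC (LSC) if its restriction to every $\cN(y)$ is USC (LSC). This is weaker than ordinary semicontinuity.

We say that $\f$ \emph{touches $u$ from above} at $y=(t,m)\in\bQ_0$
\begin{itemize}
\item in the \emph{$\cN$-sense}, if $\f\in C^{1,2}_2(\oQ_t)$ and $y$ maximizes $u-\f$ over $\cN_\delta(y)$ for some $\delta>0$;
\item in the \emph{Crandall--Lions (CL) sense}, if $\f\in C^{1,2}_2(\oQ_0)$ and $y$ is a local maximum point of $u-\f$ in $\oQ_0$.
\end{itemize}
Touching from below is defined with minima. Semicontinuity in the $\cN$-sense means relative semicontinuity, and in the CL sense it means ordinary semicontinuity.

\begin{defn}\label{defn-viscosity}
Fix one of the two senses.

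\noindent{\rm (i)} An LSC function $v:\oQ_0\to\dbR$ is a supersolution of \eqref{obstacle} if, for every $(t,m)\in\bQ_0$, we have $v(t,m)\ge v(t,m')$ for all $m'\preceq m$, and $(\dbL\f+F)(t,m)\le0$ for all $\f$ touching $v$ from below at $(t,m)$.

\noindent{\rm (ii)} A USC function $u:\oQ_0\to\dbR$ is a subsolution of \eqref{obstacle} if $(\dbL\f+F)(t,m)\ge0$ whenever $(t,m)\in\bQ_0$, $C_u(t,m)=\{m\}$, $\f$ touches $u$ from above at $(t,m)$, and $(\dbD_I\f)_*(t,m)>0$.

\noindent{\rm (iii)} A viscosity solution is a function which is both a subsolution and a supersolution.
\end{defn}

\begin{rem}\label{rem-sc}
In the $\cN$-sense, these are the inequalities of \cite[Definition 3.2]{TTZ2}. However, \cite[Definition 3.1]{TTZ2} tests semicontinuity at $y$ only along sequences in $\cN(y)$, thus only from the future. Read literally, this is too weak for comparison, whatever the coefficients. Take $F=g=0$ and $u(t,m):=\mathbf 1_{\{t<T\}}$. This function is continuous from the future, it satisfies the subsolution inequality by Lemma \ref{lem-Ito}, and $u(T,\cdot)=g$. Yet $u>V=0$ on $\bQ_0$. The comparison proof in \cite{TTZ2} takes extrema over $\cN(y)$, and relative semicontinuity is the property which justifies that step.
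\end{rem}

\subsection{Optimality principles}

For real functions $u,v$ on $\oQ_0$, consider the following properties.
\begin{itemize}
\item[(Sub)] For every $(t,m)\in\bQ_0$, there is $\mu\in\cM(t,m)$ such that
\[
u(t,m)\le\int_t^sF(r,\mu_r)dr+\sup_{\rho\preceq\mu_{s-}}u(s,\rho)\quad\text{for all }s\in(t,T].
\]
\item[(Super)] For every $(t,m)\in\bQ_0$, we have $v(t,m)\ge v(t,m')$ for all $m'\preceq m$, and there is $\mu\in\cM^0(t,m)$ such that
\[
v(t,m)\ge\int_t^sF(r,\mu_r)dr+v(s,\mu_s)\quad\text{for all }s\in(t,T].
\]
\end{itemize}

\begin{thm}\label{thm-equiv}
In either sense, a USC function is a subsolution if and only if it satisfies {\rm(Sub)}, and an LSC function is a supersolution if and only if it satisfies {\rm(Super)}. In particular, the two senses agree for functions which are semicontinuous on $\oQ_0$.
\end{thm}

No uniqueness for \eqref{SDE} is needed here. The proof uses a variational principle of Borwein--Preiss type \cite{BP}, proved in Appendix \ref{appendix}, whose perturbation does not depend on $i$. Fix $\chi\in C^\infty(\dbR^d)$ with $0\le\chi\le|x|^2$, $\chi=0$ for $|x|\le1$, and $\chi=|x|^2$ for $|x|\ge2$. Then $\chi_R:=R^2\chi(\cdot/R)$ satisfies
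\begin{equation}\label{chi}
|x|^2\mathbf 1_{\{|x|\ge2R\}}\le\chi_R\le|x|^2\mathbf 1_{\{|x|\ge R\}},\qquad|\pa_x\chi_R|\le C|x|\mathbf 1_{\{|x|\ge R\}},\qquad|\pa^2_{xx}\chi_R|\le C\mathbf 1_{\{|x|\ge R\}}.
\end{equation}

\begin{lem}\label{lem-var}
Let $w$ be a real USC function, bounded from above, on a nonempty closed set $A\subset\oQ_0$, and let $\eta\in(0,1]$. There is $\theta\in C^2(\dbR^d)$ with $0\le\theta\le\eta|x|^2$, $|\pa_x\theta|\le C\eta|x|$ and $|\pa^2_{xx}\theta|\le C\eta$, such that $w(s,\rho)-\la\rho,\theta\ra$ attains its maximum on $A$. Here $C$ depends only on $\chi$.
\end{lem}

The next proposition is the main step. The case $\Gamma=\dbR^d$ serves for subsolutions, and the case $\Gamma=\emptyset$, with $\inf\emptyset=+\infty$, for supersolutions.

\begin{prop}\label{prop-shift}
Fix one of the two senses. Let $w:\oQ_0\to\dbR$ be USC, $H:\oQ_0\to\dbR$ continuous, and $\Gamma\in\{\emptyset,\dbR^d\}$. Assume that $(\dbL\f+H)(y)\ge0$ whenever $\f$ touches $w$ from above at $y\in\bQ_0$ and $\inf_{O\times\Gamma}D_I\f>0$ for some neighborhood $O$ of $y$. Then, for every $(t,m)\in\bQ_0$, there is $\mu\in\cM(t,m)$, unstopped if $\Gamma=\emptyset$, such that
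\begin{equation}\label{wDPP}
w(t,m)\le\int_t^sH(r,\mu_r)dr+w(s,\mu_s)\quad\text{for all }s\in[t,T].
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: an embedding.} Let $e_0(x,i):=i$. Choose $(e_k)_{k\ge1}$ in $C_c^\infty(\bS)$ such that every $\psi\in C_c^\infty(\bS)$ is a $C^2$-limit of linear combinations of these functions with supports in a fixed compact set. Normalize them so that
\[
(1+|x|^2)\big(|e_k|+|\pa_xe_k|+|\pa^2_{xx}e_k|\big)\le2^{-k},\qquad k\ge1.
\]
For $y=(s,\rho)\in\oQ_0$ and $x\in\dbR^d$, define three elements of the Hilbert space $\dbH:=\dbR\times\ell^2$:
\[
\iota(y):=\big(s,(\la\rho,e_k\ra)_{k\ge0}\big),\qquad\beta(y):=\big(1,(\Lambda e_k(y))_{k\ge0}\big),\qquad\gamma(x):=\big(0,(D_Ie_k(x))_{k\ge0}\big).
\]
These maps are continuous, $\iota$ is injective, and $\gamma$ extends continuously to the one point compactification $\hat\dbR^d$. Note that $\Lambda e_0=0$ and $D_Ie_0=1$. For $\e>0$ and $z\in\dbH$, the function $\f_{\e,z}:=|\iota-z|^2/(2\e)$ belongs to $C^{1,2}_2(\oQ_0)$, and
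\begin{equation}\label{quad}
\dbL\f_{\e,z}(y)=\frac{\iota(y)-z}{\e}\cdot\beta(y),\qquad D_I\f_{\e,z}(y,x)=\frac{\iota(y)-z}{\e}\cdot\gamma(x).
\end{equation}
In particular, $D_I\f_{\e,z}$ is continuous in $y$, uniformly in $x$.

\medskip
{\it Step 2: reduction to a compact set.} We construct a compact set $K\ni(t,m)$, on which $w$ is USC, with the following property. For every $\f=\f_{\e,z}$, some maximizer $y$ of $w-\f$ over $K$ satisfies
\begin{equation}\label{alt}
y\notin\bQ_0,\qquad\text{or}\qquad(\dbL\f+H)(y)\ge0,\qquad\text{or}\qquad\inf_{x\in\Gamma}D_I\f(y,x)\le0.
\end{equation}
In the $\cN$-sense, take $K:=\cN(t,m)$. Any maximizer $y$ will do, since $\cN(y)\subset K$.

Consider now the CL sense. Choose $R_1\ge1$ and $R_{k+1}\ge2R_k$ such that $\la m,\chi_{R_k}\ra\le2^{-k}$, and put
\[
\Phi_n(x):=1+|x|^2+\sum_{k=1}^n\chi_{R_k}(x),\qquad\ell_n(x):=1+\sum_{k=1}^n\mathbf 1_{\{|x|\ge R_k\}}.
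\]
By \eqref{chi}, $|\pa_x\Phi_n|\le C|x|\ell_n$ and $|\pa^2_{xx}\Phi_n|\le C\ell_n$. Since $|x|^2\mathbf 1_{\{|x|\ge R_{k+1}\}}\le\chi_{R_k}$, we have $(1+|x|^2)\ell_n\le3\Phi_n$. Since $\ell_n$ and $|x|^2$ are both nondecreasing in $|x|$, Chebyshev's association inequality gives $\|\rho\|^2\la\rho,\ell_n\ra\le\la\rho,|x|^2\ell_n\ra$. Therefore
\[
\Lambda\Phi_n(s,\rho)\le C\big\la\rho,(1+|x|^2+\|\rho\|^2)\ell_n\big\ra\le C_0\la\rho,\Phi_n\ra,
\]
with $C_0$ independent of $n$. The test functions $G_n(s,\rho):=e^{-C_0s}\la\rho,\Phi_n\ra$ thus increase with $n$ and satisfy $\dbL G_n\le0$ and $D_IG_n=0$. Define
\[
M:=\sup_nG_n(t,m)<\infty,\qquad K:=\bigcap_n\{G_n\le M\},\qquad A_n:=\{G_n\le M+1\}.
\]
For $k\le n$ we have $\Phi_n\ge k|x|^2\mathbf 1_{\{|x|\ge2R_k\}}$, so that $\la\rho,|x|^2\mathbf 1_{\{|x|\ge2R_k\}}\ra\le C/k$ on $A_n$. Hence $K$ is compact, and every sequence $y_n\in A_n$ is relatively compact. As $w$ is real valued and USC, no such sequence satisfies $w(y_n)\to\infty$. So $w$ is bounded from above on some $A_{n_0}$, and $A_n\subset A_{n_0}$ for $n\ge n_0$.

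For $n\ge n_0$, Lemma \ref{lem-var} with $\eta=1/n$ gives $\theta_n$ and a maximizer $y_n$ of $w-\f_n$ over $A_n$, where
\[
\f_n(s,\rho):=\f(s,\rho)+n\big((G_n(s,\rho)-M)^+\big)^2+\la\rho,\theta_n\ra.
\]
This is a test function, $\f_n\ge\f\ge0$, and
\[
(w-\f_n)(y_n)\ge\max_K(w-\f)-C/n.
\]
It follows that $n((G_n(y_n)-M)^+)^2$ is bounded. For large $n$ we then have $G_n(y_n)<M+1$, so $y_n$ is a local maximum point of $w-\f_n$. A subsequence of $(y_n)$ converges to some $y$. We have $y\in K$, because $G_k(y)\le\limsup_nG_n(y_n)\le M$ for every $k$. By semicontinuity, $y$ maximizes $w-\f$ over $K$. Suppose that the first and third alternatives in \eqref{alt} fail. Since $D_I\f_n=D_I\f$, the hypothesis applies at $y_n$ for large $n$, and
\[
0\le(\dbL\f_n+H)(y_n)\le(\dbL\f+H)(y_n)+C/n.
\]
The second alternative follows in the limit.

\medskip
{\it Step 3: the extremal shift.} Let $\e\in(0,1)$, $h:=\e^2$, and $w_\e(z):=\max_K(w-\f_{\e,z})$. From now on, constants do not depend on $\e$. Start from $z_0:=\iota(t,m)$. Given $z_j$, let $y_j\in K$ be a maximizer of $w-\f_{\e,z_j}$ which satisfies \eqref{alt}.
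\begin{itemize}
\item If $y_j\notin\bQ_0$, set $N:=j$ and end the construction.
\item Otherwise, if $(\dbL\f_{\e,z_j}+H)(y_j)\ge0$, call $j$ a \emph{diffusion step}, and set $a_j:=\beta(y_j)$, $H_j:=H(y_j)$.
\item Otherwise, call $j$ a \emph{stopping step}. Choose $x_j\in\Gamma$ with $D_I\f_{\e,z_j}(y_j,x_j)\le\e$, and set $a_j:=-\gamma(x_j)$, $H_j:=0$.
\end{itemize}
In the last two cases, put $z_{j+1}:=z_j+ha_j$. The points $z_j$ need not represent measures. The quantities $a_j$ and $H_j$ are bounded, and \eqref{quad} gives $\e^{-1}(\iota(y_j)-z_j)\cdot a_j\ge-H_j-\e$. Using $y_j$ as a competitor at $z_{j+1}$, we get
\[
w_\e(z_{j+1})\ge w(y_j)-\frac{|\iota(y_j)-z_j-ha_j|^2}{2\e}\ge w_\e(z_j)-hH_j-Ch\e.
\]
Since $w(t,m)\le w_\e(z_0)$, summation yields
\begin{equation}\label{sum}
w(t,m)\le h\sum_{l<j}H_l+w(y_j)-\frac{|\iota(y_j)-z_j|^2}{2\e}+Cjh\e.
\end{equation}
As $w$ is bounded from above on $K$, this implies
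\begin{equation}\label{close}
|\iota(y_j)-z_j|\le C\sqrt\e\qquad\text{as long as }jh\le T+3.
\end{equation}
The time coordinate of $z_j$ minus its $e_0$-coordinate increases by exactly $h$ at each step of either kind. On $\iota(K)$ this difference lies in $[-1,T]$. Hence \eqref{close} forces $jh\le T+1+C\sqrt\e$. For small $\e$, the construction therefore ends with $Nh\le T+2$, and \eqref{close} holds for all $j\le N$.

\medskip
{\it Step 4: passage to the limit.} Let $s_j$ be the time coordinate of $z_j$, so that $s_0=t$ and $|s_N-T|\le C\sqrt\e$. Put $y^\e(s):=y_j$ for $s\in[s_j,s_{j+1})$, an interval which is empty for stopping steps, and $y^\e(s):=y_N$ for $s\ge s_N$. Let $\nu^\e:=h\sum\delta_{(s_j,x_j)}$, the sum being over the stopping steps. By \eqref{sum} and \eqref{close}, for $t\le s<s_N$,
\begin{align}
\iota(y^\e(s))&=\iota(t,m)+\int_t^s\beta(y^\e(r))dr-\int_{[t,s]\times\dbR^d}\gamma\,d\nu^\e+O(\sqrt\e),\label{approx1}\\
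w(t,m)&\le\int_t^sH(y^\e(r))dr+w(y^\e(s))+C\sqrt\e.\label{approx2}
\end{align}
Both relations also hold for $s=T$, if we replace $y^\e(s)$ by $y_N$ and integrate $\gamma$ against the whole of $\nu^\e$.

Along a sequence $\e\to0$, the measures $\nu^\e$ converge weakly on $[t,T+1]\times\hat\dbR^d$ to a measure $\nu$ carried by $[t,T]\times\hat\dbR^d$. By the Arzel\`a--Ascoli theorem, we may assume that each coordinate of $\int_t^\cdot\beta(y^\e(r))dr$ converges uniformly. Let $s\in[t,T)$ satisfy $\nu(\{s\}\times\hat\dbR^d)=0$; this excludes countably many $s$. Then each coordinate of \eqref{approx1} converges. Since $K$ is compact and $\iota$ is injective, $y^\e(s)$ converges to a point $(s,\mu_s)\in K$. In the same way, $y_N$ converges to a point $(T,\mu_T)\in K$. By dominated convergence and \eqref{approx2}, for these $s$ and for $s=T$ we obtain \eqref{wDPP} and
\[
\iota(s,\mu_s)=\iota(t,m)+\int_t^s\beta(r,\mu_r)dr-\int_{[t,s]\times\hat\dbR^d}\gamma\,d\nu.
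\]
The right side is c\`adl\`ag in $s$, and $\iota$ is a homeomorphism of $K$ onto a closed set. So this identity extends $\mu$ to a c\`adl\`ag path on $[t,T]$ with graph in $K$, and \eqref{wDPP} extends to all $s$ by upper semicontinuity. For $k\ge1$, the function $D_Ie_k$ vanishes at infinity. Thus \eqref{FP} holds for $\psi=e_k$, with $\nu$ restricted to $[t,T]\times\dbR^d$, and then for all $\psi\in C_c^\infty(\bS)$ by density. Lemma \ref{lem-FP} shows that $\mu\in\cM(t,m)$. If $\Gamma=\emptyset$, there are no stopping steps, so $\nu=0$ and $\mu$ is unstopped.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-equiv}]
(i) If $v$ is a supersolution, Proposition \ref{prop-shift} with $(w,H,\Gamma)=(-v,-F,\emptyset)$ gives (Super). Conversely, assume (Super), and let $\f$ touch $v$ from below at $(t,m)$. The flow $\mu$ in (Super) is continuous and starts at $m$. For $s$ close to $t$, in either sense,
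\[
\int_t^s\dbL\f(r,\mu_r)dr=\f(s,\mu_s)-\f(t,m)\le v(s,\mu_s)-v(t,m)\le-\int_t^sF(r,\mu_r)dr.
\]
Dividing by $s-t$ and letting $s\downarrow t$ gives $(\dbL\f+F)(t,m)\le0$.

(ii) Let $u$ be a subsolution, and set $\hat u(t,m):=\max_{m'\preceq m}u(t,m')$. By the closedness and compactness properties of $\preceq$, the maximum is attained, and $\hat u$ is USC in the same sense as $u$. Let $\f$ touch $\hat u$ from above at $(t,m)\in\bQ_0$, with $(\dbD_I\f)_*(t,m)>0$. Let $m'$ be any maximizer in the definition of $\hat u(t,m)$, and put $m_\lambda:=(1-\lambda)m+\lambda m'$. Since $m'\preceq m_\lambda\preceq m$, we have $\hat u(t,m_\lambda)=\hat u(t,m)$. The touching property then gives
\[
0\le\frac{d}{d\lambda}\Big|_{\lambda=0+}\f(t,m_\lambda)=-\int_{\dbR^d}D_I\f(t,m,x)\,(m-m')(dx,1),
\]
and so $m'=m$ by \eqref{DI}. Hence $\hat u(t,m)=u(t,m)$ and $C_u(t,m)=\{m\}$. As $u\le\hat u$, the function $\f$ also touches $u$ from above, and therefore $(\dbL\f+F)(t,m)\ge0$. Proposition \ref{prop-shift} now applies to $(w,H,\Gamma)=(\hat u,F,\dbR^d)$. It yields (Sub), because $u\le\hat u$ and $\mu_s\preceq\mu_{s-}$.

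Conversely, assume (Sub). Let $(t,m)$ and $\f$ be as in Definition \ref{defn-viscosity} (ii), let $\mu$ be given by (Sub), and let $\rho_s\preceq\mu_{s-}$ attain the supremum there. The points $(s,\rho_s)$ lie in the compact set $\cN(t,m)$. Any limit point $\rho$ of $\rho_s$ as $s\downarrow t$ satisfies $\rho\preceq\mu_t\preceq m$ and $u(t,\rho)\ge u(t,m)$. Since $C_u(t,m)=\{m\}$, we deduce that $\mu_t=m$ and $\rho_s\to m$. For $s$ close to $t$, by \eqref{DI}, Lemma \ref{lem-Ito} applies to the concatenation of $\mu$ with an unstopped flow from $(s,\rho_s)$. Thus, in either sense,
\[
-\int_t^sF(r,\mu_r)dr\le u(s,\rho_s)-u(t,m)\le\f(s,\rho_s)-\f(t,m)\le\int_t^s\dbL\f(r,\mu_r)dr.
\]
This gives $(\dbL\f+F)(t,m)\ge0$.
\end{proof}

\subsection{Stability}

The following theorem answers the question in \cite[Remark 3.12]{TTZ2}.

\begin{thm}\label{thm-stability}
Let $(b_n,\si_n,F_n)$ satisfy Assumption \ref{assum} with the same $L$ and converge to $(b,\si,F)$ uniformly on compact sets. Let $u_n$ be a subsolution and $v_n$ a supersolution, in either sense, of the equation with data $(b_n,\si_n,F_n)$. Set
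\[
\overline u(y):=\limsup_{n\to\infty,\ y'\to y}u_n(y'),\qquad\underline v(y):=\liminf_{n\to\infty,\ y'\to y}v_n(y').
\]
If $\overline u$ is finite, it is a subsolution of \eqref{obstacle} in both senses. If $\underline v$ is finite, it is a supersolution in both senses. The same holds if $u_n$ and $v_n$ are arbitrary real functions satisfying {\rm(Sub)} and {\rm(Super)} for $(b_n,\si_n,F_n)$.
\end{thm}

\begin{proof}
The functions $\overline u$ and $\underline v$ are USC and LSC on $\oQ_0$. By Theorem \ref{thm-equiv}, it suffices to pass to the limit in (Sub) and (Super). Fix $(t,m)\in\bQ_0$.

(i) Along a subsequence, choose $(t_n,m_n)\to(t,m)$ with $u_n(t_n,m_n)\to\overline u(t,m)$. Let $\mu^n$ be given by (Sub), and let $\mu$ be a limit as in Lemma \ref{lem-compact}. For $s>t$ and large $n$, there is $\rho_n\preceq\mu^n_{s-}$ with
\[
u_n(t_n,m_n)\le\int_{t_n}^sF_n(r,\mu^n_r)dr+u_n(s,\rho_n)+\frac1n.
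\]
The integrals converge to $\int_t^sF(r,\mu_r)dr$, and a subsequence of $(\rho_n)$ converges to some $\rho\preceq\mu_{s-}$. This proves (Sub) for $\overline u$.

(ii) Choose similarly $(t_n,m_n)\to(t,m)$ with $v_n(t_n,m_n)\to\underline v(t,m)$. Given $m'\preceq m$, take $m_n'$ as in \eqref{lift}. Then $\underline v(t,m)\ge\liminf_nv_n(t_n,m'_n)\ge\underline v(t,m')$. By Lemma \ref{lem-compact}, the flows given by (Super) converge along a subsequence, at every $s>t$, to some $\mu\in\cM^0(t,m)$. Taking lower limits gives (Super) for $\underline v$.
\end{proof}

\subsection{Viscosity property}

For Lipschitz coefficients and in the $\cN$-sense, the viscosity property of $V$ is \cite[Theorem 3.10]{TTZ2}. Below, $V_*$ and $V^B_*$ are the ordinary LSC envelopes of $V$ and $V^B$.

\begin{thm}\label{thm-existence}
{\rm (i)} If $g$ is USC, then $V$ is finite and USC, and it is a subsolution in both senses.

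\noindent{\rm (ii)} If $g$ is continuous, then $V_*$ and $V^B_*$ are supersolutions in both senses, and both equal $g$ at time $T$.
\end{thm}

\begin{proof}
(i) Let $(t_n,m_n)\to(t,m)$ and $\mu^n\in\cM(t_n,m_n)$. Extract a limit $\mu$ by Lemma \ref{lem-compact}. By part (b) of that lemma, the $x$-marginal of $\mu^n_T$ converges to that of $\mu_T$. Hence $\limsup_nJ(t_n,\mu^n)\le J(t,\mu)$ along the subsequence. This shows that $V$ is finite and USC, and that optimal flows exist. Restricting an optimal flow $\mu$ gives $V(t,m)\le\int_t^sF(r,\mu_r)dr+V(s,\mu_s)$, which implies (Sub).

(ii) Let $m^\dagger\preceq m$ be the measure with $m^\dagger(\cdot,1)=0$. Stopping all particles at once gives
\[
\int_t^TF(r,m^\dagger)dr+g(m)\le V^B(t,m)\le V(t,m),
\]
with equality at $t=T$. The left side is continuous, so both envelopes are finite and equal $g$ at time $T$. By concatenation, $V$ and $V^B$ satisfy (Super), with any unstopped flow. It remains to apply Theorem \ref{thm-stability} to the constant sequences $V$ and $V^B$.
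\end{proof}

\subsection{Comparison}

\begin{thm}\label{thm-comparison}
Let $u$ be a subsolution and $v$ a supersolution of \eqref{obstacle}, each in either sense.

\noindent{\rm (i)} If $u(T,\cdot)\le g$, then $u\le V$.

\noindent{\rm (ii)} If $v(T,\cdot)\ge g$, and {\rm(U)} and {\rm(B)} hold, then $v\ge V$.

\noindent In particular, $u(T,\cdot)\le g\le v(T,\cdot)$ implies $u\le V\le v$ whenever pathwise uniqueness holds, and thus for all $b,\si$ which are Lipschitz in $(x,m)$ under $\cW_2$.
\end{thm}

\begin{proof}
(i) Apply (Sub) with $s=T$. For $\rho\preceq\mu_{T-}$, we have $u(T,\rho)\le g(\rho)=g(\mu_T)$. Hence $u(t,m)\le J(t,\mu)\le V(t,m)$.

(ii) Fix $(t,m)\in\bQ_0$. First let $\mu\in\cM^B(t,m)$, with stopping dates among $t=t_0<\dots<t_k=T$. Concatenating $\mu|_{[t_j,t_{j+1})}$ with an unstopped flow from $(t_{j+1},\mu_{t_{j+1}-})$ gives an element of $\cM^0(t_j,\mu_{t_j})$. By (U), it is the flow provided by (Super). Thus
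\[
v(t_j,\mu_{t_j-})\ge v(t_j,\mu_{t_j})\ge\int_{t_j}^{t_{j+1}}F(r,\mu_r)dr+v(t_{j+1},\mu_{t_{j+1}-}),
\]
and, summing over $j$,
\begin{equation}\label{Berm}
v(t,m)\ge\int_t^TF(r,\mu_r)dr+v(T,\mu_{T-}).
\end{equation}
Now let $\mu\in\cM(t,m)$ be arbitrary, and take $\mu^n$ as in (B). A limit flow given by Lemma \ref{lem-compact} agrees with $\mu$ almost everywhere, hence on $[t,T)$. So, along a subsequence, $\mu^n_{T-}\to\rho\preceq\mu_{T-}$. The points $(T,\mu^n_{T-})$ lie in $\cN(t,m)$, on which $v$ is LSC. Passing to the limit in \eqref{Berm} for $\mu^n$, we get
\[
v(t,m)\ge\int_t^TF(r,\mu_r)dr+v(T,\rho)\ge J(t,\mu).
\]
Hence $v\ge V$. The last assertion follows from Lemma \ref{lem-PU}.
\end{proof}

\begin{cor}\label{cor-unique}
Assume {\rm(U)} and {\rm(B)}. If $g$ is continuous, then $V$ is continuous, and in either sense it is the unique viscosity solution of \eqref{obstacle} with terminal value $g$. If $g$ is only USC, then $V$ is the largest subsolution with $u(T,\cdot)\le g$, and the infimum of the continuous supersolutions with $v(T,\cdot)\ge g$.
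\end{cor}

\begin{proof}
For continuous $g$, Theorems \ref{thm-existence} and \ref{thm-comparison} give $V_*\ge V$. So $V$ is a continuous solution, and uniqueness follows from Theorem \ref{thm-comparison}. For USC $g$, the same theorems show that $V$ is the largest subsolution. By Baire's theorem, there are continuous functions $g_n\downarrow g$ of the $x$-marginal. Their value functions $V_n\ge V$ are continuous supersolutions. Let $\mu^n$ be optimal for $V_n(t,m)$, with a limit $\mu$ as in Lemma \ref{lem-compact}. Then $\limsup_ng_n(\mu^n_T)\le g_k(\mu_T)$ for every $k$, so $\lim_nV_n(t,m)\le J(t,\mu)\le V(t,m)$.
\end{proof}

We turn to the converse. Say that $(b,\si)$ \emph{has the comparison property} if, for all continuous $F$ and $g$, every CL subsolution $u$ and CL supersolution $v$ with $u(T,\cdot)\le g\le v(T,\cdot)$ satisfy $u\le v$.

\begin{thm}\label{thm-sharp}
{\rm (i)} The comparison property implies {\rm(B)}. Thus, under {\rm(U)}, it is equivalent to {\rm(B)}.

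\noindent{\rm (ii)} If $b$ and $\si$ do not depend on $m$, the comparison property is equivalent to {\rm(U)}.
\end{thm}

The necessity in (ii) is analogous to the theorem of Costantini \& Kurtz \cite{CK} that comparison for a linear resolvent equation gives uniqueness for the martingale problem.

\begin{proof}
(i) Let $\mu\in\cM(t,m)$, and let $Z\subset\oQ_0$ be the closure of its graph, which is compact. Take $F:=-\mathrm{dist}(\cdot,Z)$ and $g:=0$. By Theorem \ref{thm-existence} and comparison, $0=V(t,m)\le V^B_*(t,m)\le V^B(t,m)$. So there are $\mu^n\in\cM^B(t,m)$ with $\int_t^T\mathrm{dist}((s,\mu^n_s),Z)ds\to0$. Along a subsequence, the integrand tends to $0$ for a.e.\ $s$. If $\mu$ is continuous at $s$, the only point of $Z$ with time $s$ is $(s,\mu_s)$. Hence $\mu^n_s\to\mu_s$ for a.e.\ $s$.

(ii) Assume (U). It suffices to check (B). Let $\mu\in\cM(t,m)$, with $\nu$ as in Lemma \ref{lem-FP}. Let $\pi^{n,r,x}$ be the flow from $(r,\delta_{(x,1)})$ which stops all particles at the first point of $[r,T]$ in the uniform grid of $[t,T]$ with $n$ intervals. It is measurable in $(r,x)$, since (U) and Lemma \ref{lem-compact} make the unstopped flow continuous in its initial data. Set
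\[
\mu^n_s:=\mu_s+\int_{[t,s]\times\dbR^d}\big(\pi^{n,r,x}_s-\delta_{(x,0)}\big)\,\nu(dr,dx).
\]
This is a c\`adl\`ag path in $\cP_2(\bS)$, because $\mu_s(\cdot,0)\ge\nu([t,s]\times\cdot)$ and $\|\pi^{n,r,x}_s\|\le C(1+|x|)$. Without interaction, \eqref{FP} is linear. So $\mu^n$ satisfies it with a stopping measure carried by the grid, that is, $\mu^n\in\cM^B(t,m)$. For $r<s$ we have $\pi^{n,r,x}_s\to\delta_{(x,0)}$. Hence $\mu^n_s\to\mu_s$ whenever $\nu(\{s\}\times\dbR^d)=0$.

Conversely, suppose that $\cM^0(t_0,m_0)$ contains two different flows. They are continuous and have the same stopped part. So there is a bounded continuous $f\ge0$ such that their rewards differ for $F(s,m):=\int f(s,x)m(dx,1)$ and $g:=0$. Let
\[
v(t,m):=\inf_{\mu\in\cM^0(t,m)}J(t,\mu),\qquad\text{so that}\quad v(t_0,m_0)<V(t_0,m_0).
\]
By Lemma \ref{lem-compact}, $v$ is LSC and the infimum is attained. Restricting a minimizer gives the integral inequality in (Super). If $m'\preceq m$, we may freeze at time $t$, by an independent randomization, a part of the particles of a minimizer from $(t,m)$, so as to obtain an element of $\cM^0(t,m')$. The other particles are unaffected and $f\ge0$, so $v(t,m')\le v(t,m)$. Thus $v$ is a supersolution with $v(T,\cdot)=0$, and comparison with the subsolution $V$ fails.
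\end{proof}

\section{Examples}\label{sect-examples}

Pathwise uniqueness covers interaction through the standard deviation of the population, which is Lipschitz under $\cW_2$ but discontinuous under $\cW_1$. It also covers square root diffusions. Indeed, let $d=1$, let $\si=\si(t,x)$ be uniformly $\frac12$-H\"older in $x$, and let $b$ be Lipschitz in $(x,m)$ under $\cW_1$. For two solutions with the same $(X_t,\tau,W)$, the argument of Yamada \& Watanabe \cite{YW} gives $\dbE|X_s-X'_s|\le C\int_t^s\dbE|X_r-X_r'|dr$. In the first two examples, we assume pathwise uniqueness and take $F=0$.

\subsection{The mean variance problem}

\begin{prop}
Let $g(m)=\phi(\la m,\psi\ra)$, where $\phi:\dbR^k\to\dbR$ is continuous and $\psi:\dbR^d\to\dbR^k$ is continuous with quadratic growth. Then $V$ is the unique viscosity solution of \eqref{obstacle} with terminal value $g$.
\end{prop}

\begin{proof}
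The function $g$ is continuous under $\cW_2$, so Corollary \ref{cor-unique} applies.
\end{proof}

This includes the criterion $\dbE[X_T]-\frac\lambda2\mathrm{Var}(X_T)$, which is not covered by \cite{TTZ2}; see Remark 4.3 (ii) there.

\subsection{Probability distortion}

\begin{prop}
Let $g(m)=\int_0^\infty\phi(m(\psi\ge z))dz$, where $\psi:\dbR^d\to[0,\infty)$ is continuous with linear growth, and $\phi:[0,1]\to[0,1]$ is continuous with $\phi(p)\le Cp^\alpha$ for some $\alpha>\frac12$. Then $V$ is the unique viscosity solution of \eqref{obstacle} with terminal value $g$.
\end{prop}

\begin{proof}
If $m_n\to m$, then $m_n(\psi\ge z)\to m(\psi\ge z)$ for a.e.\ $z$. By Markov's inequality, the integrands are bounded by $C(1\wedge z^{-2\alpha})$. So $g$ is continuous, and Corollary \ref{cor-unique} applies.
\end{proof}

In contrast with \cite[\S4.4]{TTZ2}, the distortion may have infinite slope at $0$ and $1$.

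\subsection{Failure of comparison with well posed unstopped dynamics}

Let $d=1$, $T=1$, $\si=0$, $g=0$, and
\[
b(s,x,m):=\big(|x|+|m(\dbR,1)+s-1|\big)^{1/2},\qquad F(s,m):=\int_\dbR(1-16|x|)\,m(dx,1).
\]

\begin{prop}
Condition {\rm(U)} holds, but $V(0,\delta_{(0,1)})\ge\frac12$ and $V^B(0,\delta_{(0,1)})\le\frac13$. Hence the subsolution $V$ and the supersolution $V^B_*$, which both vanish at time $T$, violate comparison.
\end{prop}

\begin{proof}
Along an unstopped flow, $p:=\mu_s(\dbR,1)$ is constant. The drift is then Lipschitz in $x$ with constant $\frac12|p+s-1|^{-1/2}$, which is integrable in $s$. Gronwall's lemma gives (U).

Start from $(0,\delta_{(0,1)})$. If $\tau$ is uniform on $[0,1]$, then $\mu_s(\dbR,1)=1-s$, and $X=0$ solves \eqref{SDE}. Its reward is $\frac12$. Along a Bermudan flow, $\mu_s(\dbR,1)$ takes finitely many values, so the drift is positive except at finitely many times. Thus $X_s>0$ and $\dot X_s\ge\sqrt{X_s}$ for a.e.\ $s\in(0,\tau\wedge1)$, which gives $X_s\ge s^2/4$ on this interval. The reward is therefore at most $\int_0^1(1-4s^2)^+ds=\frac13$.
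\end{proof}

\appendix
\section{Technical results}\label{appendix}

\begin{proof}[Proof of Lemma \ref{lem-compact}]
To include Euler schemes, consider more generally
\begin{equation}\label{Euler}
X^n_s=\xi^n+\int_{t_n}^sb_n\big(r,X^n_{\kappa_n(r)},\mu^n_{\kappa_n(r)}\big)I^n_r\,dr+\int_{t_n}^s\si_n\big(r,X^n_{\kappa_n(r)},\mu^n_{\kappa_n(r)}\big)I^n_r\,dW^n_r.
\end{equation}
Here $I^n_r=\mathbf 1_{\{r<\tau^n\}}$, $\mu^n_r=\mathrm{Law}(X^n_r,I^n_r)$, and $(\xi^n,I^n_{t_n-})$ has law $m_n$. The map $\kappa_n$ is either the identity, or rounding down to a grid of $[t_n,T]$ whose mesh tends to $0$. We normalize $W^n_{t_n}=0$, and extend $X^n$ and $W^n$ as constants to $[0,t_n]$.

The Burkholder--Davis--Gundy and Gronwall inequalities give first $\|\mu^n_r\|\le C$, and then
\begin{equation}\label{moments}
\dbE\Big[\sup_s|X^n_s|^4\,\Big|\,\cF_{t_n}\Big]\le C(1+|\xi^n|^4),\qquad\dbE\big[|X^n_s-X^n_r|^4\,\big|\,\cF_{t_n}\big]\le C(1+|\xi^n|^4)|s-r|^2.
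\end{equation}
With $S_n:=\sup_s|X^n_s|$, it follows that, for all $a,R>0$,
\[
\dbE\big[S_n^2\mathbf 1_{\{S_n>R\}}\big]\le C\,\dbE\big[(1+|\xi^n|^2)\mathbf 1_{\{|\xi^n|>a\}}\big]+C(1+a^4)R^{-2}.
\]
So $(S_n^2)$ is uniformly integrable, and the measures $\mu^n_s,\mu^n_{s-}$ lie in a compact set. Kolmogorov's criterion on $\{|\xi^n|\le a\}$ shows that $(X^n)$ is tight. The times $\tau^n$ lie in the compact set $\Theta:=\{-1\}\cup[0,T]\cup\{T+1\}$. By Skorokhod's representation, we may assume that $(X^n,\tau^n,W^n)\to(X,\tau,W)$ a.s.\ along a subsequence. Define $Y$ and $\mu$ from $(X,\tau)$. Since $-1$ is isolated in $\Theta$, $Y_{t-}$ has law $m$. If $r>t$ is not an atom of $\tau$, then $I^n_r\to I_r$ a.s.\ and $\mu^n_{\kappa_n(r)}\to\mu_r$.

For $\psi\in C_c^\infty(\dbR^{2d})$, It\^o's formula writes $\psi(X^n,W^n)$ as a martingale plus a time integral. The integrand converges a.s.\ for a.e.\ $r$ and is bounded by $C(1+S_n^2)$. The martingale identities therefore pass to the limit, when tested against bounded continuous functions of $I_{t-}$ and of $(Y,W)$ at finitely many earlier times which are not atoms of $\tau$. By right continuity, they hold in the filtration generated by $(I_{t-},Y,W)$. Hence $W$ is a Brownian motion, and $M:=X-X_t-\int_t^\cdot bI\,dr$ is a local martingale with $d\la M\ra=\si^2I\,dr$ and $d\la M,W\ra=\si I\,dr$, the coefficients being evaluated at $(r,X_r,\mu_r)$. Then $M-\int_t^\cdot\si I\,dW$ has zero quadratic variation, which is \eqref{SDE}.

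Applied to the Euler scheme without stopping, this proves (i). With $\kappa_n$ the identity, it proves (ii)(a). For (b), the $x$-marginal of $\rho_n$ is the law of $X^n_{s_n}$, which converges to that of $X_s$. Moreover, for bounded continuous $\psi\ge0$,
\[
\limsup_n\int\psi(x)\rho_n(dx,1)\le\limsup_n\dbE\big[\psi(X^n_{s_n})\mathbf 1_{\{\tau^n\ge s_n\}}\big]\le\dbE\big[\psi(X_s)\mathbf 1_{\{\tau\ge s\}}\big].
\]
Hence $\rho\preceq\mu_{s-}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-PU}]
We use the argument of Gy\"ongy \& Krylov \cite{GK}. Fix a filtered space carrying $(\xi,\tau,W)$, and stopping times $\tau^n\to\tau$ with $\{\tau^n=-1\}=\{\tau=-1\}$. Let $X^n$ solve \eqref{Euler} with data $(b,\si,t,\xi,\tau^n,W)$. The preceding proof applies jointly to any two subsequences of $(X^n)$. Every joint limit in law is a pair of solutions of \eqref{SDE} in a common filtration, with the same initial value, stopping time and Brownian motion. By pathwise uniqueness, its two components coincide. So $(X^n)$ is Cauchy in probability, and its limit solves \eqref{SDE} on the given space.

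Taking Euler schemes with $\tau^n=\tau$, we see that \eqref{SDE} has a solution for every $(\xi,\tau,W)$, and that its law is determined by that of $(\xi,\tau,W-W_t)$. In the unstopped case, $(\xi,\tau)$ is $\cF_t$-measurable, so this law is determined by $m$. This gives (U). For (B), round $\tau$ up to a grid of $[t,T]$ on the event $\{t\le\tau\le T\}$, and let $X^n$ be the corresponding exact solutions.

Finally, two solutions with the same $\tau$ satisfy $\cW_2^2(\mu_r,\mu'_r)\le\dbE|X_r-X'_r|^2$. For Lipschitz coefficients, pathwise uniqueness thus follows from Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-FP}]
For a solution of \eqref{SDE}, we have
\[
\psi(Y_s)=\psi(Y_{t-})+\psi(X_s,1)-\psi(X_t,1)-D_I\psi(X_\tau)\mathbf 1_{\{t\le\tau\le s\}}.
\]
It\^o's formula gives \eqref{FP} for all the stated $\psi$, with $\nu$ the stated law.

For the converse, we use the superposition principle \cite[Theorem 2.5]{Tre}. It states that, if a weakly continuous curve $(\pi_s)$ of probability measures on $\dbR^d$ solves the Fokker--Planck equation of a diffusion operator whose Borel drift and covariance are integrable under $\pi_s(dx)ds$, then the martingale problem for this operator has a solution with marginals $(\pi_s)$.

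Assume \eqref{FP}. Let $\cL_r$ be the generator with coefficients $(b,\si)(r,\cdot,\mu_r)$, and let $\bar\mu_s$ be the $x$-marginal of $\mu_s$. Taking first $\psi(\cdot,1)=0$, and then $\psi$ independent of $i$, we find
\begin{equation}\label{split}
\mu_s(\cdot,0)=m(\cdot,0)+\nu([t,s]\times\cdot),\qquad\la\bar\mu_s,\psi\ra=\la m,\psi\ra+\int_t^s\!\!\int\cL_r\psi(x)\,\mu_r(dx,1)dr.
\end{equation}
In particular, $\mu$ determines $\nu$, the mass of $\nu$ is at most $1$, and $\mu_t\preceq m$. This settles the case $t=T$. Otherwise, take the uniform grid $t=r_0<\dots<r_n=T$, and set, for $s\in[r_j,r_{j+1}]$,
\[
\pi^j_s:=\bar\mu_s-\mu_{r_j}(\cdot,0)=\mu_s(\cdot,1)+\nu((r_j,s]\times\cdot).
\]
This curve has constant mass and is weakly continuous. Write $\mu_s(dx,1)=a_j(s,x)\pi^j_s(dx)$, with $a_j$ Borel and $[0,1]$-valued. By \eqref{split}, $\pi^j$ solves the Fokker--Planck equation for $a_j\cL$. Unless $\pi^j=0$, the superposition principle applies after normalization and gives a law $P^j$ on paths.

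We build a process $Y^n=(X^n,I^n)$. Let $Y^n_{t-}$ and $Y^n_t$ have laws $m$ and $\mu_t$, with the same position and $I^n_t\le I^n_{t-}$. Suppose that $Y^n_{r_j}$ has law $\mu_{r_j}$. Stopped particles stay in place. The others follow $P^j$, conditioned on its starting point, and then survive at time $r_{j+1}$ with probability $a_j(r_{j+1},X^n_{r_{j+1}})$. Then $Y^n_{r_{j+1}}$ has law $\mu_{r_{j+1}}$. Moreover,
\[
\sum_j\dbE\int_{r_j}^{r_{j+1}}\big(1-a_j(s,X^n_s)\big)I^n_s\,ds=\sum_j\int_{r_j}^{r_{j+1}}\nu((r_j,s]\times\dbR^d)\,ds\le\frac Tn.
\]
For $\psi\in C_c^\infty(\dbR^d)$, the process $\psi(X^n_s)-\int_t^s\cL_r\psi(X^n_r)I^n_rdr$ is therefore a martingale, up to an error $O(1/n)$ in $L^1$.

The coefficients of $X^n$ have linear growth uniformly in $n$. So \eqref{moments} holds, and $(X^n,\tau^n)$ has a limit in law $(X,\tau)$ along a subsequence. The function $\cL_r\psi$ is bounded, and continuous in $x$. As in the proof of Lemma \ref{lem-compact}, $\psi(X_s)-\int_t^s\cL_r\psi(X_r)I_rdr$ is a martingale. On an extension of the space, $X$ thus solves the stochastic equation in \eqref{SDE} with the given path $\mu$ in its coefficients.

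It remains to identify the law of $Y_s$. For $s\in[r_j,r_{j+1})$, the pair $(X^n_{r_j},I^n_s)$ has law $\mu_{r_j}$. Hence $Y_s$ has law $\mu_s$ for all but countably many $s$, and then for all $s<T$ by right continuity. Finally, $Y_{t-}$ and $Y_T$ have laws $m$ and $\mu_T$, because $-1$ and $T+1$ are isolated in $\Theta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-Ito}]
Take a partition $t=r_0<\dots<r_n=s$. Set $m_0:=m$, $m_j:=\mu_{r_j}$ for $j\ge1$, and
\[
\psi_j:=\int_0^1\delta_m\f\big(r_j,\lambda m_{j+1}+(1-\lambda)m_j,\cdot\big)d\lambda.
\]
Balls are convex, so $D_I\psi_j\ge0$. Applying \eqref{FP} to $\psi_j$, we get
\[
\f(r_{j+1},m_{j+1})-\f(r_j,m_j)\le\int_{r_j}^{r_{j+1}}\big[\pa_t\f(r,m_{j+1})+\Lambda\psi_j(r,\mu_r)\big]dr,
\]
with equality if $\nu=0$. All the measures involved lie in a fixed compact set, so the integrand is bounded. As the mesh tends to $0$, it converges to $\dbL\f(r,\mu_r)$ at every continuity point $r>t$ of $\mu$. We conclude by summing over $j$.
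\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-var}]
Let $w_0:=w$. For $k\ge1$, choose $y_k=(s_k,\rho_k)\in A$ with $w_{k-1}(y_k)\ge\sup_Aw_{k-1}-4^{-k}$. Then choose $R_k\ge1$ with $\la\rho_j,\chi_{R_k}\ra\le4^{-k}$ for all $j\le k$, and set
\[
w_k(s,\rho):=w_{k-1}(s,\rho)-\eta2^{-k}\la\rho,\chi_{R_k}\ra.
\]
By \eqref{chi}, $\theta:=\eta\sum_k2^{-k}\chi_{R_k}$ has the required bounds. The function $w_\infty:=w-\la\cdot,\theta\ra$ is USC, and
\[
\sup_Aw_\infty\ge w_\infty(y_k)\ge w_{k-1}(y_k)-\sum_{l\ge k}8^{-l}\ge\sup_Aw_{k-1}-2\cdot4^{-k}.
\]
Let $(s'_n,\rho'_n)$ be a maximizing sequence for $w_\infty$. Since $\eta2^{-k}\la\cdot,\chi_{R_k}\ra\le w_{k-1}-w_\infty$, we obtain
\[
\limsup_n\la\rho'_n,\chi_{R_k}\ra\le2^{1-k}/\eta\qquad\text{for every }k.
\]
Thus $|x|^2$ is uniformly integrable under $(\rho_n')$. The sequence has a limit point in $A$, and this point is a maximizer.
\end{proof}

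\end{document}
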